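\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newenvironment{pf}{\noindent{\it Proof.} }{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}{Corollary}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{defi}{Definition}[subsection]
\newtheorem{rem}{Remark}[subsection]
\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\title[Exact Hamiltonians for Automata and Floquet Systems]{Exact Time-Independent Hamiltonians for Quantum Cellular Automata and Floquet Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A clock of seven qubits per site is constructed which replaces any periodic finite range drive of a quantum lattice system. A time-independent Hamiltonian then reproduces the drive exactly, at all integer times and without slowdown. Its interactions decay faster than exponentially in dimension at least two, and almost exponentially in dimension one. Every quantum cellular automaton is run in this way by a translation invariant Hamiltonian. For a generic finite circuit, no Hamiltonian without many-body tails can be exact.
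\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This paper has three aims. The first is to remove the time dependence from a periodically driven quantum lattice system, exactly and at constant cost. Let $U$ be the evolution over one period of a finite range Hamiltonian $K(t)$ on a cube in $\Z^D$. For instance, $U$ may be a circuit of finite depth. We add seven qubits to every site and construct a time-independent Hamiltonian $H$ with
\begin{equation}\label{eq:main}
e^{-itH}\bigl(\ket{0}\otimes\psi\bigr)=\ket{0}\otimes U^t\psi
\qquad\text{for all }\psi\text{ and all }t\in\Z .
\end{equation}
Here $\ket0$ is the product state in which every added qubit is $0$. The Hamiltonian is a sum $H=\sum_QH_Q$ over dyadic cubes, and $H_Q$ acts in the concentric cube of three times the side. For a circuit and any $\gamma>2$ we obtain
\begin{equation}\label{eq:w}
\|H_Q\|\le C\,w(|Q|),\qquad w(n)=\exp\Bigl(-\frac{n}{(\log(n+2))^{\gamma}}\Bigr),
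\end{equation}
where $|Q|$ is the number of sites and $C$ does not depend on the size of the system. For a general drive there is a further term, which decays faster than any exponential of the side of $Q$ (Theorem \ref{thm:finite}).

The second aim is to pass to the infinite lattice. There we show that every quantum cellular automaton, in every dimension, is run at one step per unit time, for ever, by a translation invariant Hamiltonian of this kind with finite-dimensional sites (Theorem \ref{thm:qca}). The third aim is to show that tails cannot be avoided in \eqref{eq:main}. For almost every choice of the gates of a connected circuit on $N$ qubits, any exact Hamiltonian has at least $2^N$ Pauli terms, whatever ancillas are allowed (Theorem \ref{thm:nogo}).

Feynman \cite{feynman} showed how a time-independent Hamiltonian can perform a serial computation. Margolus \cite{margolus86,margolus90} asked for the parallel version, in which all cells of an automaton advance at a uniform rate. He obtained it in one dimension by giving each cell its own local time, and he left full parallelism in higher dimensions as an open problem. The search for a local Hamiltonian of an automaton is also central to the programme of 't~Hooft \cite{thooft}, where it meets the divergence of the Baker--Campbell--Hausdorff series. Without ancillas the answer is negative. Zimbor\'as, Farrelly, Farkas and Masanes \cite{zffm} exhibited an automaton for which no generating Hamiltonian has decaying interactions. Approximate Hamiltonians exist at high frequency for long but finite times \cite{adhh,kms}, and Hamiltonians have been designed to follow selected orbits of special automata \cite{rga}.

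With ancillas, the closest result is due to Mooney, Yuan, Ehrenberg, Baldwin, Gorshkov and Childs \cite{mooney}. They put a copy of the clock of Watkins, Wiebe, Roggero and Lee \cite{wwrl} on every site. This reproduces a protocol on $N$ sites up to time $t$ and error $\varepsilon$ with a number of ancilla qubits per site which is logarithmic in $Nt/\varepsilon$. They ask whether a constant number suffices. In \eqref{eq:main} the number is constant, the error is zero and the time is unlimited.

Our results thus answer Margolus's question in all dimensions $D\ge2$ for the class of exponentially decaying interactions. They answer the question of \cite{mooney} for periodic finite range protocols, if the tails \eqref{eq:w} are admitted. Two limitations should be stated plainly. Margolus worked with interactions of strictly finite range, and we do not decide whether his asynchronous form of computation is possible with these when $D\ge2$. The construction of \cite{mooney} keeps few-body interactions and also covers non-periodic and long range protocols, which we do not treat.

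Let us describe the method. A propagator becomes a one parameter group when it is multiplied by the time shift \cite{howland}. The generator then contains the derivative $-i\partial$ in the clock variable, which is unbounded. A finite clock in a Gaussian state imitates this derivative with an error exponentially small in its dimension \cite{wso}. A clock of fixed dimension on each site therefore makes a fixed error per step, and such errors accumulate.

We let the clocks cooperate. Each site carries an integer \emph{height} $h_x$, its local time in the sense of Margolus. A block of $n$ sites has one collective coordinate
\[ s=\sum_x h_x , \]
which is a clock with $n$ times the resolution of a single site. Two blocks are joined by passing to their sum and their difference. The difference is frozen in a Gaussian of compact support, and the sum is the coordinate of the larger block. At each joining we add a correction which makes the sum move at constant speed to much higher accuracy.

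The momentum of the sum is the average of the momenta of the two halves. So the range of momenta on which the error has been corrected shrinks only by a summable amount at each step, and this makes the corrections as small as in \eqref{eq:w}. The supports also grow only by summable amounts. Hence all heights in the system stay within a fixed distance of each other, and they can be stored modulo $128$. The drive is applied at a site when its height passes $64$, which is a change of gauge and does not disturb the clock. The constants obtained in this way are large, and we do not try to optimize them.

\section{Lattice Systems}

\subsection{Drives}

Distances in $\Z^D$ are taken in the maximum norm. Each site of a set $\Lambda\subset\Z^D$ carries a finite-dimensional Hilbert space, called the \emph{data}.

\begin{defi}
A \emph{drive} on $\Lambda$ is a family of selfadjoint operators $K_x(t)$, $x\in\Lambda$, $0\le t\le1$, piecewise continuous in $t$, such that $\|K_x(t)\|\le K_*$ and $K_x(t)$ acts on the sites within distance $r$ of $x$. It is a \emph{circuit of depth $\nu$} if $[0,1]$ is divided into $\nu$ intervals, on each of which the $K_x$ are constant and commute with each other.
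\end{defi}

Ordinary circuits of local gates are circuits in this sense. For finite $\Lambda$ and $\Sigma\subset\Lambda$ we write $U_\Sigma$ for the evolution from time $0$ to time $1$ under $\sum_{x\in\Sigma}K_x(t)$. So $U_\emptyset=1$, and we put $U=U_\Lambda$.

We need the following consequence of the Lieb--Robinson bound, see \cite[Section 3]{nsy}.

\begin{prop}\label{prop:lr}
Let $\mu\ge0$ and $F(u)=e^{-\mu u}(1+u)^{-D-1}$. Let $\Psi(Z,t)$ be an interaction on a finite set $\Lambda$ with
\[ \sum_{Z\ni x,y}\|\Psi(Z,t)\|\le a\,F(|x-y|)\qquad\text{for all }x,y,t . \]
Assume that $O$ acts in $B\subset Q\subset\Lambda$. Evolve $O$ over a time interval of length at most $1$, once with $\Psi$ and once with only those terms of $\Psi$ which act inside $Q$. The two results differ in norm by at most
\[ C\|O\|\sum_{x\in B}\sum_{y\in\Lambda\setminus Q}F(|x-y|), \]
where $C$ depends only on $a,\mu,D$.
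\end{prop}

A drive satisfies the hypothesis for every $\mu$. For a circuit the two results are equal when $\operatorname{dist}(B,\Lambda\setminus Q)>2r\nu$, because each layer enlarges the support by at most $2r$. The proposition also shows that an interaction on $\Z^D$ which satisfies the bound generates automorphisms of the algebra of quasi-local observables, as the limit of its finite volume evolutions.

\subsection{Blocks}

A \emph{dyadic interval} of length $2^m$ is a set $[a,a+2^m)\cap\Z$ with $3a+1\equiv0\pmod{2^m}$. For $m\ge 1$ it is the union of two dyadic intervals of half the length. Since $|a|\ge(2^m-1)/3$ for all such $a$, the dyadic intervals containing $0$ exhaust $\Z$.

A \emph{dyadic cube} $Q$ is a product of $D$ dyadic intervals of the same length $\ell(Q)$. We write $3Q$ for the concentric cube of side $3\ell(Q)$. It is a union of $3^D$ dyadic cubes.

A \emph{block of level} $k=mD+i$, $0\le i<D$, is a product of dyadic intervals which have length $2^{m+1}$ in the first $i$ directions and $2^m$ in the others. It has $2^k$ sites, and for $k\ge1$ it is the union of two blocks of level $k-1$. We enumerate its sites recursively, the lower half first, and call the first site $x_B$.

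\subsection{Negligible Sequences}

Fix $\gamma>2$ and $1<\beta<\gamma/2$. Put
\[ \eta_k=c_0(k+1)^{-\beta},\qquad \theta_0=2,\qquad\theta_{k+1}=\theta_k-3\eta_k , \]
with $c_0>0$ so small that $\sum_{k\ge0}\eta_k\le1/3$. Then $1\le\theta_k\le2$.

\begin{defi}
A sequence $a_k\ge0$ is \emph{negligible} if
\[ a_k\le C\exp(-c\,2^k\eta_k^2) \]
for some constants $C,c>0$.
\end{defi}

Negligible sequences remain negligible under sums, square roots, multiplication by a fixed power of $2^k$, and a fixed shift of the index. Since $2\beta<\gamma$, a negligible sequence is bounded by a constant times $w(2^k)$.

We shall use one elementary fact about rotations. If two unit vectors $\xi,\xi'$ have a real inner product, there is a unitary $R$ with
\begin{equation}\label{eq:rot}
R\xi=\xi',\qquad\|R-1\|=\|\xi-\xi'\| ,
\end{equation}
which is the identity on the orthogonal complement of their span.

\section{An Obstruction to Finite Range}

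This section is not used later. It explains why the Hamiltonians of the following sections have tails.

\subsection{Quasi-Energies of a Generic Circuit}

Fix $N\ge2$ qubits and a sequence $e_1,\dots,e_p$ of pairs of qubits which form a connected graph on all of them. For $g\in GL_4(\C)^p$ let $U(g)=g_p\cdots g_1$, where $g_i$ acts on $e_i$.

The next proof uses the classical monodromy argument for the algebraic independence of logarithms, compare \cite{ax}. A related non-resonance property of the energies of generic local Hamiltonians is proved in \cite{lpc}.

\begin{prop}\label{prop:indep}
For Haar almost every $g\in U(4)^p$ the spectrum of $U(g)$ is simple, and any real numbers $E_1,\dots,E_{2^N}$ such that the $e^{-iE_j}$ are its eigenvalues are algebraically independent over $\mathbb{Q}$.
\end{prop}

\begin{pf}
Let $\mathcal X\subset GL_4(\C)^p$ be the set on which the spectrum is simple. Let $\mathcal Y$ be the set of pairs $(g,y)$ with $g\in\mathcal X$ and $y=(y_\sigma)_{\sigma\in\{0,1\}^N}$, such that the $e^{y_\sigma}$ are the eigenvalues of $U(g)$.

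For diagonal matrices $a=(a_1,\dots,a_p)$ put
\[ g_i(a)=e^{a_i},\qquad y_\sigma(a)=\sum_i\bra\sigma a_i\ket\sigma . \]
The $a$ with $g(a)\in\mathcal X$ form the complement of an analytic subset of a vector space. This subset is proper, since we can arrange $y_\sigma=\sum_j2^j\sigma_j$. So its complement is connected, and all the points $(g(a),y(a))$ of $\mathcal Y$ lie in one component $\mathcal Y_0$.

In particular $\mathcal X$ is not empty, so it is connected as well, and $\mathcal Y$ is a covering of it. Let $\mathfrak G$ be the group generated by the permutations of the coordinates of $y$ and the translations by $2\pi i\Z^{2^N}$. It is transitive on each fibre, hence on the components of $\mathcal Y$. An element which maps one point of $\mathcal Y_0$ into $\mathcal Y_0$ belongs to the stabilizer $\mathfrak G_0$ of $\mathcal Y_0$.

Add to one $a_i$ either $2\pi i$ or $2\pi i$ times the projection $\ket1\bra1$ of a qubit $j\in e_i$. This does not change $g(a)$. So $\mathfrak G_0$ contains the translations by the functions $\sigma\mapsto2\pi i$ and $\sigma\mapsto2\pi i\sigma_j$, for every $j$.

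Now fix $i$. Choose $a$ with $g(a)\in\mathcal X$ such that the $a_{i'}$, $i'\ne i$, act trivially on the two qubits of $e_i$. Then $U(g(a))$ is the tensor product of $g_i$ with an operator on the other qubits. Conjugate $g_i$ along a path in $U(4)$ from $1$ to a controlled-not gate. The spectrum stays fixed, so we obtain a path in $\mathcal Y_0$ with constant $y=y(a)$. It ends over $g(a')$, where $a'$ is diagonal and $y(a')$ arises from $y(a)$ by applying the controlled-not to the labels $\sigma$. Hence this permutation is in $\mathfrak G_0$.

The controlled-not gates on the edges of a connected graph generate $GL_N(\mathbb F_2)$. By conjugation, $\mathfrak G_0$ contains the translation by $2\pi i$ times the $\{0,1\}$-valued parity of any nonempty set of bits. Together with the constant function, these parities form a basis of $\C^{2^N}$. A polynomial in $y$ which vanishes on $\mathcal Y_0$ therefore vanishes on a coset of the integer span of a basis, and so it is zero. As $\mathfrak G$ acts by invertible affine maps, the same holds for every component.

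Cover $\mathcal X$ by countably many connected open sets over which $\mathcal Y$ is trivial. On each sheet, a nonzero polynomial in $iy$ is a holomorphic function of $g$ which does not vanish identically. Since $U(4)^p$ is a real form of $GL_4(\C)^p$, the zeros of such a function meet $U(4)^p$ in a null set. The same is true of the complement of $\mathcal X$. There are only countably many sheets and countably many rational polynomials. Taking $y=-iE$ gives the assertion.
\end{pf}

\subsection{The Number of Terms}

Transcendence degree was used as a lower bound for circuit size by Jia and Wolf \cite{jw}. We use it for Hamiltonians.

\begin{thm}\label{thm:nogo}
For almost every $g\in U(4)^p$ the following holds. If $H$ is a selfadjoint operator on any finite number of qubits and $W$ is an isometry with $e^{-iH}W=WU(g)$, then the Pauli expansion of $H$ has at least $2^N$ nonzero coefficients.
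\end{thm}

\begin{pf}
Every eigenvalue of $U(g)$ is $e^{-iE}$ for some eigenvalue $E$ of $H$. By Proposition \ref{prop:indep}, $H$ has $2^N$ algebraically independent eigenvalues. They are algebraic over the field generated by the Pauli coefficients, so there are at least $2^N$ nonzero coefficients.
\end{pf}

On $aN$ qubits there are at most $(3eaN/k)^k$ Pauli strings of weight at most $k$. So with a bounded number of ancillas per site, some term of $H$ must act on a positive fraction of all the qubits. Only the size of such terms is at our disposal.

\section{The Clock}

In this section there is no data and the heights are integers. We write $n=2^k$ throughout.

\subsection{Filters}

For $u\in\ell^2(\Z)$ put $\hat u(\theta)=\sum_su(s)e^{-i\theta s}$. Let $P$ be the multiplication of $\hat u$ by $\theta\in(-\pi,\pi]$, and let $S\ket s=\ket{s+1}$. If $f$ is a trigonometric polynomial of degree $m$, then $f(P)$ commutes with $S$ and moves supports by at most $m$.

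\begin{lem}\label{lem:filter}
There are real trigonometric polynomials $\chi_k,\omega_k$ of degree at most $\eta_k2^k$, with $0\le\chi_k\le1$, $|\omega_k|\le\pi$ and $\omega_0=0$, such that the sequences
\[ \sup_{|\theta|\le\theta_k}\bigl(1-\chi_k(\theta)\bigr),\qquad
\sup_{\theta_k-\eta_k\le|\theta|\le\pi}\chi_{k+1}(\theta),\qquad
\sup_{|\theta|\le2}|\omega_k(\theta)-\theta| \]
are negligible.
\end{lem}

\begin{pf}
We use Dolph's Chebyshev window \cite{dolph}. Put $\eta=\eta_k$ and $m=\lfloor\eta n\rfloor$, and let $\mathsf T_m$ be the Chebyshev polynomial. The function
\[ \varphi\mapsto\mathsf T_m\bigl(\cos(\varphi/2)/\cos(\eta/2)\bigr)^2 \]
is an even, nonnegative trigonometric polynomial of degree $m$. It is at most $1$ for $\eta\le|\varphi|\le\pi$. For $|\varphi|\le\eta/2$ the argument of $\mathsf T_m$ is at least $1+c\eta^2$, so the function is at least $\frac14e^{c'm\eta}$. Normalize it to a probability density $p_k$ on the circle. The mass of $p_k$ outside $[-\eta,\eta]$ is then negligible.

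Let $\chi_k$ be the convolution of $p_k$ with the indicator function of the set $|\theta|\le\theta_k+\eta_k$. This gives the first two assertions, because $\theta_{k+1}+2\eta_{k+1}\le\theta_k-\eta_k$.

Let $\omega_k$ be the convolution of $p_k$ with the periodic function equal to $\theta$ on $(-\pi,\pi]$. For $|\theta|\le2$ and $|\varphi|\le\eta$ we have $|\theta-\varphi|<\pi$. As $p_k$ is even, $|\omega_k(\theta)-\theta|$ is at most $2\pi$ times the mass of $p_k$ outside $[-\eta,\eta]$. For $k=0$ we have $m=0$, so $\omega_0=0$.
\end{pf}

\subsection{The Collective Coordinate}

For $d\in\Z$ put
\[ g_k(d)=c_k^{\pm}\,e^{-d^2/4n}\,\1\{|d|\le\eta_kn+1\}. \]
The positive constant $c_k^+$ is used for even $d$ and $c_k^-$ for odd $d$. They are chosen so that $g_k^2$ has sum $1$ over each of the two classes. Both are at most $1$.

\begin{lem}\label{lem:gauss}
The sequence $|c_k^-/c_k^+-1|$ is negligible. Moreover $g_k=g_k^\flat+g_k^\sharp$, where $\hat g_k^\flat$ is supported in $[-\eta_k,\eta_k]$ and $\|g_k^\sharp\|_2$ is negligible.
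\end{lem}

\begin{pf}
For $v>0$, Poisson's formula reads
\begin{equation}\label{eq:poisson}
\sum_de^{-d^2/2v}e^{-i\varphi d}=\sqrt{2\pi v}\sum_{j\in\Z}e^{-v(\varphi+2\pi j)^2/2}.
\end{equation}
Take $v=n$ and $\varphi=\pi$. We see that the sums of $e^{-d^2/2n}$ over even and over odd $d$ differ negligibly. The terms with $|d|>\eta_kn+1$ have a negligible sum as well. So $|(c_k^+)^{-2}-(c_k^-)^{-2}|$ is negligible, which gives the first assertion.

It follows that $g_k$ differs negligibly in $\ell^2$ from $c_k^+e^{-d^2/4n}$. By \eqref{eq:poisson} with $v=2n$, the Fourier transform of the latter function is negligible on $\eta_k\le|\varphi|\le\pi$.
\end{pf}

Let $\mathfrak h_k=\ell^2(\Z^n)$, with basis vectors $\ket h$, $h=(h_x)$. So $\mathfrak h_{k+1}=\mathfrak h_k\otimes\mathfrak h_k$. Let $T$ be the unitary which raises all heights by $1$.

\begin{defi}
Define $V_k:\ell^2(\Z)\to\ell^2(\Z^2)$ and $J_k:\ell^2(\Z)\to\mathfrak h_k$ by
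\[ (V_ku)(a,b)=u(a+b)\,g_k(a-b),\qquad J_0=1,\qquad J_{k+1}=(J_k\otimes J_k)V_k . \]
\end{defi}

For fixed $a+b$, the difference $a-b$ runs through one parity class. So $V_k$ and $J_k$ are isometries.

\begin{defi}
An operator $X:\ell^2(\Z)\to\mathfrak h_k$ has \emph{radius} at most $\rho$ and \emph{reach} at most $\sigma$ if $XS^n=TX$ and if $\bra hX\ket s\neq0$ implies
\[ \max_x|h_x-s/n|\le\rho,\qquad\Bigl|\sum_xh_x-s\Bigr|\le\sigma . \]
\end{defi}

Put $\delta_k=\frac12(\eta_k+2^{-k})$, so that $\sum_k\delta_k\le7/6$. We have $V_kS^2=(S\otimes S)V_k$. On the support of $V_k\ket s$, both $a/n$ and $b/n$ are within $\delta_k$ of $s/2n$. By induction, $J_k$ has reach $0$ and radius at most $2$.

Let $u_k\in\ell^2(\Z)$ be the positive unit vector proportional to $e^{-s^2/2n}\1\{|s|\le n\}$, and put
\[ \Phi_k=J_ku_k . \]
This vector is real and is supported on heights $|h_x|\le3$.

\begin{lem}\label{lem:product}
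The sequences $\|\Phi_{k+1}-\Phi_k\otimes\Phi_k\|$ and $\sup_{1\le|\theta|\le\pi}|\hat u_k(\theta)|$ are negligible.
\end{lem}

\begin{pf}
The second assertion follows from \eqref{eq:poisson} and a Gaussian tail bound.

The first norm equals $\|V_ku_{k+1}-u_k\otimes u_k\|$. Let $u^\circ$ be the positive unit vector proportional to
\[ e^{-(a^2+b^2)/2n}=e^{-(a+b)^2/4n}\,e^{-(a-b)^2/4n}. \]
Up to normalization, $u_k\otimes u_k$ is $u^\circ$ restricted to $|a|,|b|\le n$. Up to normalization, $V_ku_{k+1}$ is $u^\circ$ restricted to $|a+b|\le2n$, $|a-b|\le\eta_kn+1$, and multiplied by $c_k^-/c_k^+$ where $a-b$ is odd. Both restrictions remove a negligible part of $u^\circ$. By Lemma \ref{lem:gauss}, both vectors are negligibly far from $u^\circ$.
\end{pf}

\subsection{The Generator}

The operator $nP$ moves the coordinate $s$ by $n$ in unit time. Its finite range version is
\[ \Omega_k=2^k\omega_k(P). \]
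We look for a bounded selfadjoint $A_k$ on $\mathfrak h_k$ such that the defect
\[ X_k=J_k\Omega_k-A_kJ_k \]
is small on momenta $|\theta|\le\theta_k$.

\begin{defi}\label{def:A}
Put $A_0=0$. Given $A_k$, write $J=J_{k+1}$, $\chi=\chi_{k+1}(P)$ and
\[ Y=J\Omega_{k+1}-(A_k\otimes1+1\otimes A_k)J . \]
Define
\begin{align*}
\Delta_{k+1}&=Y\chi J^*+J\chi Y^*-J\chi J^*Y\chi J^*,\\
A_{k+1}&=A_k\otimes1+1\otimes A_k+\Delta_{k+1}.
\end{align*}
\end{defi}

The operator $J^*Y=\Omega_{k+1}-J^*(A_k\otimes1+1\otimes A_k)J$ is selfadjoint, so $\Delta_{k+1}$ is selfadjoint. By induction, $A_k$ and $\Delta_k$ commute with $T$. Since $Y^*J=J^*Y$, we have
\[ \Delta_{k+1}J=Y\chi+J\chi J^*Y(1-\chi). \]
As $X_{k+1}=Y-\Delta_{k+1}J$, this gives
\begin{equation}\label{eq:X}
X_{k+1}=\tilde X_{k+1}(1-\chi),\qquad\tilde X_{k+1}=(1-J\chi J^*)Y .
\end{equation}

\begin{prop}\label{prop:small}
We have $\|\tilde X_k\|\le2\pi k2^k$, and $\|\Delta_k\|$ is negligible.
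\end{prop}

\begin{pf}
Write $V=V_k$. Substituting $A_kJ_k=J_k\Omega_k-X_k$ in the definition of $Y$ gives
\begin{equation}\label{eq:Y}
\begin{split}
Y&=(J_k\otimes J_k)\,\Xi+(X_k\otimes J_k+J_k\otimes X_k)V,\\
\Xi&=V\Omega_{k+1}-(\Omega_k\otimes1+1\otimes\Omega_k)V .
\end{split}
\end{equation}
Hence $\|Y\|\le4\pi n+2\|X_k\|$. Since $0\le\chi\le1$, equation \eqref{eq:X} gives
\[ \|X_{k+1}\|\le\|\tilde X_{k+1}\|\le\|Y\| . \]
As $X_0=0$, induction bounds all three norms by $2\pi(k+1)2^{k+1}$.

Let $E$ and $E'$ be the spectral projections of $P$ on $|\theta|\le\theta_k$ and on $|\theta|\le\theta_k-\eta_k$. By \eqref{eq:X} at level $k$, the bound just proved and Lemma \ref{lem:filter}, the norm $\|X_kE\|$ is negligible. This estimate uses only the filter of level $k$, so no constants accumulate from lower levels.

Define $V^\flat$ like $V$, with $g_k^\flat$ in place of $g_k$. Then $\|V-V^\flat\|\le\|g_k^\sharp\|_2$ is negligible. For $u=E'u$ we have
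\[ (V^\flat u)(a,b)=\frac1{4\pi^2}\iint\hat u(\theta)\,\hat g_k^\flat(\varphi)\,
e^{i(\theta+\varphi)a}\,e^{i(\theta-\varphi)b}\,d\theta\,d\varphi , \]
and $|\theta\pm\varphi|\le\theta_k<\pi$ on the support of the integrand. Therefore
\begin{equation}\label{eq:avg}
V^\flat E'=(E\otimes E)V^\flat E',\qquad
(P\otimes1+1\otimes P)V^\flat E'=2V^\flat PE' .
\end{equation}

Multiply \eqref{eq:Y} by $E'$ from the right and replace $V$ by $V^\flat$. The error is negligible, because the other factors have norms bounded by a power of $n$. By the first identity in \eqref{eq:avg}, we may then replace $X_k$ by $X_kE$, which is negligible. By the same identity and Lemma \ref{lem:filter}, we may replace $\Omega_k$ by $nP$ and $\Omega_{k+1}$ by $2nP$ with a negligible error. What remains of $\Xi E'$ is zero by the second identity. So $\|YE'\|$ is negligible.

Finally
\[ \|\Delta_{k+1}\|\le3\|Y\chi\|\le3\|YE'\|+3\|Y\|\,\|(1-E')\chi\| , \]
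and the last factor is negligible by Lemma \ref{lem:filter}.
\end{pf}

The \emph{oscillation} of a family of heights is its maximum minus its minimum.

\begin{prop}\label{prop:support}
The operators $X_k$, $\tilde X_k$ and $A_kJ_k$ have radius at most $6$. If $\bra{h'}\Delta_k\ket h\ne0$, then the entries of $h$ and $h'$ together have oscillation at most $12$.
\end{prop}

\begin{pf}
Put $\rho_k=4+\sum_{j<k}(\delta_j+\eta_j)$, so that $\rho_k\le6$. We show by induction that $X_k$ has radius at most $\rho_k$ and reach at most $2^{k+1}$. This is clear for $X_0=0$.

Assume it for $k$. The same bounds hold for $A_kJ_k=J_k\Omega_k-X_k$, since $J_k\Omega_k$ has radius at most $2+\eta_k$ and reach at most $\eta_kn$. The polynomials $\chi_{k+1}$ and $\omega_{k+1}$ have degree at most $2n\eta_k$. So the operator $Y$ of Definition \ref{def:A} has radius at most $\rho_k+\delta_k$ and reach at most $2n$.

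The vector $J\chi J^*Y\ket s$ is a combination of vectors $J\ket{s'}$ with $|s'-s|\le2n+2n\eta_k$. Hence $J\chi J^*Y$ has radius at most $3+\eta_k\le4$ and reach at most $2n+2n\eta_k$. Multiplication by $\chi$ from the right adds at most $\eta_k$ to the radius and $2n\eta_k$ to the reach. It follows that
\[ \tilde X_{k+1},\qquad X_{k+1},\qquad Y\chi,\qquad J\chi J^*Y\chi \]
all have radius at most $\rho_{k+1}$ and reach at most $4n$. This completes the induction.

Each of the three terms of $\Delta_{k+1}$ has the form $X'X''^*$, where $X'$ and $X''$ have radius at most $6$. If such a term has a nonzero matrix element between $h$ and $h'$, then all entries of $h$ and $h'$ are within $6$ of $s/2n$ for one $s$.
\end{pf}

\section{The Clock Coupled to a Drive}

Let $\Lambda$ be a dyadic cube with $N=2^\kappa$ sites, and let $K$ be a drive on $\Lambda$. For a block $B\subset\Lambda$ of level $k\ge1$, let $\Delta_B$ be the copy of $\Delta_k$ acting on the heights in $B$. Then
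\[ A_\kappa=\sum_B\Delta_B . \]
In all sums over blocks the level is at least $1$. Put $M=128$. The ancilla at a site is $\C^M$, with basis $\ket z$, $0\le z<M$. We write $\bar h$ for the residue of $h$ modulo $M$.

\subsection{Reduction of the Heights}

A configuration $z$ of residues has at most one lift of oscillation at most $12$, up to adding a common multiple of $M$. If there is such a lift $h$ on $B$, put
\[ \bar\Delta_B\ket z=\sum_{h'}\bra{h'}\Delta_B\ket h\,\ket{\bar h'} . \]
Otherwise put $\bar\Delta_B\ket z=0$. Since $\Delta_B$ commutes with $T$, this does not depend on the lift.

\begin{lem}
The operator $\bar\Delta_B$ is selfadjoint and $\|\bar\Delta_B\|\le\|\Delta_B\|$.
\end{lem}

\begin{pf}
Selfadjointness follows from the $T$-invariance and Proposition \ref{prop:support}. Let $v$ be supported on the configurations which have such a lift. Put $v_p=\sum v(\bar h)\ket h$, where the sum runs over the $h$ of oscillation at most $12$ with $0\le h_{x_B}<pM$. Then $\|v_p\|^2=p\|v\|^2$ and
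\[ \langle v_p,\Delta_Bv_p\rangle=p\langle v,\bar\Delta_Bv\rangle+O(1). \]
Let $p\to\infty$.
\end{pf}

Let $\Pi_B$ be the projection on $M/4\le z_{x_B}<3M/4$, and put
\[ \Delta_B^1=\Pi_B\bar\Delta_B\Pi_B,\qquad\Delta_B^0=\bar\Delta_B-\Delta_B^1 . \]

\subsection{The Change of Gauge}

Let $h\in\Z^\Lambda$ have oscillation less than $M$. Choose $q\in\Z$ such that $-M/2\le h_x-qM<3M/2$ for all $x$, and put
\[ G(h)=U_{\{x:\,h_x\ge qM+M/2\}}\,U^q . \]
If both $q$ and $q+1$ are admissible, both choices give $U^{q+1}$. So $G$ is well defined. Raising all heights by $M$ replaces $G(h)$ by $G(h)U$.

On finite combinations of such configurations define the linear map
\[ \Gamma(\ket h\otimes\psi)=\ket{\bar h}\otimes G(h)\psi . \]
Then
\begin{equation}\label{eq:twist}
\Gamma(T^M\xi\otimes\psi)=\Gamma(\xi\otimes U\psi).
\end{equation}
Moreover $\Gamma$ is isometric on vectors whose heights all lie in one interval of length less than $M$.

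Put
\[ \mathcal G=\sum_z\ket z\bra z\otimes U_{\{x:\,z_x\ge M/2\}} . \]
This is the evolution under the terms $\1\{z_x\ge M/2\}\otimes K_x(t)$. They form a drive with the same constants as $K$, and they form a circuit if $K$ does.

\begin{defi}
The \emph{preliminary Hamiltonian} is
\[ \hat H=\sum_{B\subset\Lambda}\bigl(\Delta_B^0+\mathcal G\Delta_B^1\mathcal G^*\bigr). \]
\end{defi}

By Proposition \ref{prop:small} we have $\|\hat H\|\le CN$.

\begin{lem}\label{lem:gauge}
If $h$ has oscillation at most $4$, then
\[ \hat H\,\Gamma(\ket h\otimes\psi)=\Gamma(A_\kappa\ket h\otimes\psi). \]
\end{lem}

\begin{pf}
Consider a nonzero matrix element of $\Delta_B$ from $h$ to $h'$, where $h'=h$ outside $B$. By Proposition \ref{prop:support}, all entries of $h$ and $h'$ on $\Lambda$ are within $12$ of $h_{x_B}$ and within $16$ of $h'_{x_B}$. We have to show that the corresponding term of $\hat H$ carries $\ket{\bar h}\otimes G(h)\psi$ to $\ket{\bar h'}\otimes G(h')\psi$, with this matrix element as coefficient.

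Suppose that the residues of $h_{x_B}$ and $h'_{x_B}$ both lie in $[32,96)$. Then the element belongs to $\Delta_B^1$, and all entries of $h$ and $h'$ lie in one interval $[qM,qM+M)$. So
\[ \ket{\bar h}\otimes G(h)\psi=\mathcal G\bigl(\ket{\bar h}\otimes U^q\psi\bigr), \]
and the same holds for $h'$ with the same $q$. This is what is needed.

Otherwise the element belongs to $\Delta^0_B$, and one of $h_{x_B},h'_{x_B}$ is within $32$ of some $qM$. All entries are then within $48$ of $qM$, so $G(h)=G(h')=U^q$.
\end{pf}

\subsection{Exact Return}

The heights of $\Phi_k$ lie in $[-3,3]$, so we may regard it as a unit vector $\bar\Phi_k$ of the ancillas. As $G=1$ on these heights,
\[ \Gamma(\Phi_\kappa\otimes\psi)=\bar\Phi_\kappa\otimes\psi . \]

\begin{prop}\label{prop:return}
There is a selfadjoint $H'$ such that
\[ e^{-iMH'}(\bar\Phi_\kappa\otimes\psi)=\bar\Phi_\kappa\otimes U\psi\qquad\text{for all }\psi , \]
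and such that $\|H'-\hat H\|$ is negligible in $\kappa$, uniformly in the drive.
\end{prop}

\begin{pf}
For each of finitely many small $\kappa$ we may take $H'=M^{-1}\,1\otimes i\log U$, which has norm at most $\pi/M$. So assume that $\kappa$ is large, and write $J=J_\kappa$ and $L=MN$.

Choose an orthonormal basis with $U\psi_j=e^{-i\lambda_j}\psi_j$. Let $\Theta_j$ be the set of the $L$ numbers $\theta\in(-\pi,\pi]$ with $L\theta\equiv\lambda_j\pmod{2\pi}$. If $X$ has radius at most $6$ and $\theta\in\Theta_j$, then by \eqref{eq:twist} the summand in
\[ v_{\theta,j}[X]=L^{-1/2}\sum_{s\bmod L}e^{i\theta s}\,\Gamma(X\ket s\otimes\psi_j) \]
has period $L$ in $s$. Shifting the summation index shows that multiplying $X$ from the right by a trigonometric polynomial $f(P)$ multiplies this vector by $f(\theta)$. The triangle inequality gives $\|v_{\theta,j}[X]\|\le\sqrt L\,\|X\|$.

Vectors of this form with different $j$ are orthogonal. Indeed, two configurations of oscillation at most $12$ with the same residue differ by a constant $qM$, and $G(h)\psi_j$ is orthogonal to $G(h)U^q\psi_{j'}$ for $j\ne j'$.

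Put $v_{\theta,j}=v_{\theta,j}[J]$. If configurations in the supports of $J\ket s$ and $J\ket{s'}$ have the same residue, they differ by a constant $qM$, and then $s-s'=qL$. So the vectors $\Gamma(J\ket s\otimes\psi_j)$, with $s$ in one period, are orthonormal. Hence the $v_{\theta,j}$ are orthonormal.

Lemma \ref{lem:gauge} and \eqref{eq:X} give
\[ \hat Hv_{\theta,j}=v_{\theta,j}[J\Omega_\kappa-X_\kappa]
=N\omega_\kappa(\theta)\,v_{\theta,j}-\bigl(1-\chi_\kappa(\theta)\bigr)v_{\theta,j}[\tilde X_\kappa]. \]
By Lemma \ref{lem:filter} and Proposition \ref{prop:small}, the vector $(\hat H-N\theta)v_{\theta,j}$ has negligible norm, uniformly in $j$ and in $|\theta|\le1$.

Let $\mathcal P$ be the projection on the span of the $v_{\theta,j}$ with $|\theta|\le1$. Let $\mathcal D$ be the operator which is $N\theta$ on these vectors and $0$ on their orthogonal complement. The errors just estimated are orthogonal for different $j$, and for each $j$ there are at most $L$ of them. So $\|(\hat H-\mathcal D)\mathcal P\|$ is negligible. Put
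\[ H''=\mathcal D+(1-\mathcal P)\hat H(1-\mathcal P). \]
Then
\[ \hat H-H''=(\hat H-\mathcal D)\mathcal P+\mathcal P(\hat H-\mathcal D)(1-\mathcal P) \]
is negligible, and for $|\theta|\le1$ we have exactly
\begin{equation}\label{eq:eig}
e^{-iMH''}v_{\theta,j}=e^{-iL\theta}v_{\theta,j}=e^{-i\lambda_j}v_{\theta,j}.
\end{equation}

It remains to move the initial state into the range of $\mathcal P$. Fourier inversion gives
\[ \bar\Phi_\kappa\otimes\psi_j=L^{-1/2}\sum_{\theta\in\Theta_j}\hat u_\kappa(\theta)\,v_{\theta,j}. \]
By Lemma \ref{lem:product}, the part with $|\theta|>1$ is negligible. Let $\xi_j$ be the normalization of $\mathcal P(\bar\Phi_\kappa\otimes\psi_j)$. It is negligibly far from $\bar\Phi_\kappa\otimes\psi_j$ and has a positive inner product with it. For different $j$ these pairs of vectors lie in orthogonal subspaces. By \eqref{eq:rot} there is a unitary $\mathcal Q$ with $\mathcal Q(\bar\Phi_\kappa\otimes\psi_j)=\xi_j$ for all $j$ and with $\|\mathcal Q-1\|$ negligible.

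Put $H'=\mathcal Q^*H''\mathcal Q$. By \eqref{eq:eig} we have $e^{-iMH''}\xi_j=e^{-i\lambda_j}\xi_j$, which proves the identity. The estimate follows from $\|\hat H\|\le CN$.
\end{pf}

\section{The Hamiltonian}

\subsection{Finite Volume}

\begin{thm}\label{thm:finite}
Let $\gamma>2$, and let $K$ be a drive on a dyadic cube $\Lambda\subset\Z^D$. Add an ancilla $\C^{128}$ to each site. There are selfadjoint operators $H_Q$, indexed by the dyadic cubes $Q\subset\Lambda$ and acting in $3Q\cap\Lambda$, such that $H=\sum_QH_Q$ satisfies
\[ e^{-itH}(\ket0\otimes\psi)=\ket0\otimes U^t\psi\qquad\text{for all }\psi\text{ and all }t\in\Z . \]
For every $\mu>0$ we have
\begin{equation}\label{eq:bound}
\|H_Q\|\le C\bigl(w(|Q|)+e^{-\mu\ell(Q)}\bigr),
\end{equation}
where $C$ depends only on $\gamma,\mu,D,r,K_*$. If $K$ is a circuit of depth $\nu$, the term $e^{-\mu\ell(Q)}$ can be omitted, with $C$ depending also on $\nu$.
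\end{thm}

\begin{pf}
We first remove the entanglement of $\bar\Phi_\kappa$. Let $R_0$ be a unitary with $R_0\ket0=\bar\Phi_0$. By Lemma \ref{lem:product} and \eqref{eq:rot} there are unitaries $R_k$, $k\ge1$, with
\[ R_k(\bar\Phi_{k-1}\otimes\bar\Phi_{k-1})=\bar\Phi_k \]
and with $\|R_k-1\|$ negligible. Let $\mathcal R_k$ be the tensor product of the copies of $R_k$ on all blocks of level $k$, and put $\mathcal R_{\le k}=\mathcal R_k\cdots\mathcal R_0$. Then $\mathcal R_{\le\kappa}\ket0=\bar\Phi_\kappa$. By Proposition \ref{prop:return}, the operator
\[ H=M\,\mathcal R_{\le\kappa}^*H'\,\mathcal R_{\le\kappa} \]
has the required property for $t=1$, and hence for all integers $t$.

We now decompose it. Let $B$ be a block of level $k$ and put $m_B=\lceil k/D\rceil$. For $m\ge m_B$ let $B_m$ be the dyadic cube of side $2^m$ which contains $B$. Let $\mathcal G_{B,m}$ be the evolution under those terms $\1\{z_x\ge M/2\}\otimes K_x(t)$ which act inside $3B_m$. Define
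\begin{align*}
\hat O_{B,m}&=\Delta_B^0+\mathcal G_{B,m}\Delta_B^1\mathcal G_{B,m}^*,\\
O_{B,m}&=\mathcal R_{\le mD}^*\,\hat O_{B,m}\,\mathcal R_{\le mD},
\end{align*}
and put $O_{B,m_B-1}=0$. Both operators have norm at most $3\|\Delta_B\|$. Both act in $3B_m$, because $\mathcal R_{\le mD}$ is a tensor product over the dyadic cubes of side $2^m$. For a dyadic cube $Q$ of side $2^m$ put
\begin{equation}\label{eq:HQ}
H_Q=M\sum_{B\subset Q}\bigl(O_{B,m}-O_{B,m-1}\bigr).
\end{equation}
It acts in $3Q$, since $3B_{m-1}\subset3B_m=3Q$. The sum over all $Q$ telescopes to $M\mathcal R^*_{\le\kappa}\hat H\mathcal R_{\le\kappa}$. We add the remainder
\[ M\,\mathcal R_{\le\kappa}^*(H'-\hat H)\,\mathcal R_{\le\kappa} \]
to $H_\Lambda$. It is negligible in $\kappa$, so it satisfies \eqref{eq:bound}.

The sum \eqref{eq:HQ} has at most $2|Q|$ terms. If $m_B=m$, the level of $B$ exceeds $(m-1)D$, and the term is negligible in $mD$ by Proposition \ref{prop:small}. If $m_B<m$, put $\mathcal W=\mathcal R_{mD}\cdots\mathcal R_{(m-1)D+1}$. Then
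\[ \|O_{B,m}-O_{B,m-1}\|\le\|\hat O_{B,m}-\hat O_{B,m-1}\|
+\|\mathcal W^*\hat O_{B,m-1}\mathcal W-\hat O_{B,m-1}\| . \]
In the second norm only the factors of $\mathcal W$ inside $3Q$ contribute. There are at most $6^D$ of them, and each is negligibly far from $1$. So this norm is negligible in $mD$.

The distance from $B$ to the complement of $3B_{m-1}$ exceeds $2^{m-1}$. Apply Proposition \ref{prop:lr} to the controlled drive, run backwards in time. It bounds the first norm by $C_{\mu'}|Q|e^{-\mu'2^{m-1}}$ for every $\mu'>0$. For a circuit this norm vanishes once $2^{m-1}\ge2r\nu$. Summing over $B$ and taking $\mu'>2\mu$ gives \eqref{eq:bound}.
\end{pf}

\begin{rem}
Any finite set of sites can be enlarged to a dyadic cube by adding idle sites. One may also group the sites into fixed cubes and apply the theorem to the coarser lattice. Then one ancilla qubit per site, or any positive density of ancilla qubits, is enough.
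\end{rem}

\begin{cor}
Let $K$ be a circuit on a dyadic cube with $N$ sites, and let $H^{(\ell)}$ be the sum of the $H_Q$ with $\ell(Q)\le\ell$. For unit vectors $\psi$ and $t\in\Z$,
\[ \bigl\|e^{-itH^{(\ell)}}(\ket0\otimes\psi)-\ket0\otimes U^t\psi\bigr\|\le CN|t|\,w(\ell^D). \]
\end{cor}

\begin{pf}
There are $N2^{-mD}$ dyadic cubes of side $2^m$, and $w$ is eventually decreasing. So $\|H-H^{(\ell)}\|\le CNw(\ell^D)$.
\end{pf}

The operator $H^{(\ell)}$ has finite range. Its strength per site and its local dimension are bounded independently of $\ell$. An error $\varepsilon$ up to time $t$ is achieved with terms acting on $O\bigl(\log(Nt/\varepsilon)\,(\log\log(Nt/\varepsilon))^\gamma\bigr)$ sites.

\subsection{Infinite Volume}

A drive on $\Z^D$ defines an automorphism $\tau$ of the quasi-local algebra of the data. It is the limit of the maps $O\mapsto U^*OU$ in finite volume. For a product state of the ancillas, let $\mathbb E$ be the map which takes the expectation of an observable in that state. It maps the algebra of the whole system onto the algebra of the data.

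\begin{thm}\label{thm:infinite}
Let $K$ be a drive on $\Z^D$.
\begin{enumerate}
\item With ancillas $\C^{128}$ in the state $\ket0$, there is a time-independent interaction $H=\sum_QH_Q$ with the supports and bounds of Theorem \ref{thm:finite}, whose dynamics $\alpha_t$ satisfies
\begin{equation}\label{eq:inf}
\mathbb E\circ\alpha_t=\tau^t\circ\mathbb E\qquad\text{for all }t\in\Z .
\end{equation}
\item If $K$ is translation invariant, the interaction can be taken translation invariant. The sum then runs over all cubes whose side is a power of two, with the same supports and bounds. The ancillas have dimension $2^{7+D}$, and they start in a fixed computational basis state which depends only on $D$.
\end{enumerate}
\end{thm}

\begin{pf}
(1) Define $H_Q$ by \eqref{eq:HQ}, which involves only the drive and the blocks inside $3Q$. Let $\Lambda$ run through the dyadic cubes containing the origin, and restrict the drive to the terms acting inside $\Lambda$. Theorem \ref{thm:finite} gives Hamiltonians $H^\Lambda$, with $H_Q^\Lambda=H_Q$ whenever $3Q\subset\Lambda$.

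By \eqref{eq:bound}, $H$ and all the $H^\Lambda$ satisfy the hypothesis of Proposition \ref{prop:lr} with $F(u)=(1+u)^{-D-1}$ and one constant $a$. Inside any fixed finite region their terms agree for large $\Lambda$. So $e^{iH^\Lambda}Oe^{-iH^\Lambda}$ converges in norm to $\alpha_1(O)$ for every local $O$. In finite volume we have
\[ \mathbb E\bigl(e^{iH^\Lambda}Oe^{-iH^\Lambda}\bigr)=U^*\,\mathbb E(O)\,U . \]
The limit is \eqref{eq:inf} for $t=1$, and the other integers follow.

(2) For a translation invariant drive, the operators \eqref{eq:HQ} for dyadic cubes of the same side are translates of each other. Define $H_Q$ for every cube of that side by translation. We let a static pattern tell the Hamiltonian which cubes are dyadic.

For $a\in\Z$ let $\mathsf c(a)$ be the parity of the exponent of $2$ in $3a+1$. We claim that the values of $\mathsf c$ on $3\cdot2^m$ consecutive integers determine the position of this window modulo $2^m$. Suppose that the position is known modulo $2^j$, where $j<m$. The $a$ in the window with $2^j\mid3a+1$ form a known progression of at least six terms. Along it, $(3a+1)/2^j$ increases in steps of $3$, so it is alternately odd and even. Where it is odd, $\mathsf c\equiv j\pmod 2$. One of the even values is $2$ modulo $4$, and there $\mathsf c\not\equiv j\pmod2$. So the values of $\mathsf c$ show which of the two alternating classes has $2^{j+1}\mid3a+1$. This determines the position modulo $2^{j+1}$ and proves the claim.

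Add $D$ qubits at each site $x$, in the state $\ket{\mathsf c(x_1),\dots,\mathsf c(x_D)}$. For a cube $Q$ of side $2^m$, let $\mathsf p_Q$ be the projection, acting on these qubits in $3Q$, on all patterns which occur around a dyadic cube of that side. These projections are translates of each other. By the claim, $\mathsf p_Q$ is $1$ on the chosen state if $Q$ is dyadic and $0$ otherwise. The interaction
\[ \sum_Q\mathsf p_Q\otimes H_Q \]
is translation invariant, and by \eqref{eq:bound} it generates a dynamics. It conserves the new qubits. On their chosen state it reduces to the interaction of part (1).
\end{pf}

Equation \eqref{eq:inf} holds for observables of the ancillas too. So the ancillas are back in their initial state at every integer time.

\subsection{Quantum Cellular Automata}

A \emph{quantum cellular automaton} with $q$ states per site is an automorphism $\tau$ of the quasi-local algebra of $\Z^D$ which commutes with the translations and maps the operators of each site into those of the sites within a fixed distance $r$ \cite{sw}. It need not be a circuit. The lattice shift is an example, and so is the automaton of \cite{zffm} which has no decaying Hamiltonian of its own.

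\begin{thm}\label{thm:qca}
Let $\tau$ be a quantum cellular automaton on $\Z^D$ with $q$ states per site, and let $\gamma>2$. Add an ancilla of dimension $2^{7+D}q$ to each site. There are a computational basis state of the ancillas and a time-independent, translation invariant interaction $H=\sum_QH_Q$ whose dynamics satisfies
\[ \mathbb E\bigl(\alpha_t(O)\bigr)=\tau^t(O) \]
for every observable $O$ of the data and every $t\in\Z$. The sum runs over the cubes whose side is a power of two, the term $H_Q$ acts in $3Q$, and $\|H_Q\|\le Cw(|Q|)$. In particular, for $D\ge2$ the interaction decays faster than any exponential of the diameter.
\end{thm}

\begin{pf}
We use the doubling argument of Arrighi, Nesme and Werner \cite{anw}. Take a second copy of the data. Let $s_x$ be the swap of the two copies at $x$, and put $s'_x=(\tau\otimes\mathrm{id})(s_x)$. Each of the two families consists of commuting selfadjoint unitaries of bounded range. Define
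\[ K_x(t)=\begin{cases}\pi(1-s'_x)&\text{for }0\le t<1/2,\\ \pi(1-s_x)&\text{for }1/2\le t\le1.\end{cases} \]
This is a translation invariant circuit of depth $2$, whose gates are the $s'_x$ and the $s_x$. If $\mathsf f$ is the exchange of the two copies, its automorphism is
\[ (\tau\otimes\mathrm{id})\circ\mathsf f\circ(\tau^{-1}\otimes\mathrm{id})\circ\mathsf f=\tau\otimes\tau^{-1}. \]
Apply part (2) of Theorem \ref{thm:infinite} to observables $O\otimes1$. The result is $\tau^t(O)\otimes1$. We may therefore count the second copy among the ancillas and start it in any basis state.
\end{pf}

\begin{thebibliography}{99}

\bibitem{adhh} D.~Abanin, W.~De Roeck, W.~W.~Ho, F.~Huveneers: A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems. Comm. Math. Phys. 354 (2017), 809--827.

\bibitem{anw} P.~Arrighi, V.~Nesme, R.~Werner: Unitarity plus causality implies localizability. J. Comput. System Sci. 77 (2011), 372--378.

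\bibitem{ax} J.~Ax: On Schanuel's conjectures. Ann. of Math. 93 (1971), 252--268.

\bibitem{dolph} C.~L.~Dolph: A current distribution for broadside arrays which optimizes the relationship between beam width and side-lobe level. Proc. IRE 34 (1946), 335--348.

\bibitem{feynman} R.~P.~Feynman: Quantum mechanical computers. Found. Phys. 16 (1986), 507--531.

\bibitem{thooft} G.~'t~Hooft: \emph{The Cellular Automaton Interpretation of Quantum Mechanics}. Springer 2016. arXiv:1405.1548.

\bibitem{howland} J.~S.~Howland: Stationary scattering theory for time-dependent Hamiltonians. Math. Ann. 207 (1974), 315--335.

\bibitem{jw} Y.~Jia, M.~M.~Wolf: Hay from the haystack: explicit examples of exponential quantum circuit complexity. arXiv:2205.06977.

\bibitem{kms} T.~Kuwahara, T.~Mori, K.~Saito: Floquet--Magnus theory and generic transient dynamics in periodically driven many-body quantum systems. Ann. Physics 367 (2016), 96--124.

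\bibitem{lpc} W.~Lee, S.~Pilatowsky-Cameo, S.~Choi: Sustained growth of quantum circuit complexity in many-body Hamiltonian dynamics. arXiv:2609.26885.

\bibitem{margolus86} N.~Margolus: Quantum computation. Ann. New York Acad. Sci. 480 (1986), 487--497.

\bibitem{margolus90} N.~Margolus: Parallel quantum computation. In: \emph{Complexity, Entropy and the Physics of Information}, W.~H.~Zurek (ed.), Addison-Wesley 1990, 273--287.

\bibitem{mooney} T.~C.~Mooney, D.~Yuan, A.~Ehrenberg, C.~L.~Baldwin, A.~V.~Gorshkov, A.~M.~Childs: Time independence does not limit information flow. II. The case with ancillas. arXiv:2505.18254.

\bibitem{nsy} B.~Nachtergaele, R.~Sims, A.~Young: Quasi-locality bounds for quantum lattice systems. I. Lieb--Robinson bounds, quasi-local maps, and spectral flow automorphisms. J. Math. Phys. 60 (2019), 061101.

\bibitem{rga} P.-G.~Rozon, M.~J.~Gullans, K.~Agarwal: Constructing quantum many-body scar Hamiltonians from Floquet automata. arXiv:2112.12153.

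\bibitem{sw} B.~Schumacher, R.~F.~Werner: Reversible quantum cellular automata. arXiv:quant-ph/0405174.

\bibitem{wwrl} J.~Watkins, N.~Wiebe, A.~Roggero, D.~Lee: Time-dependent Hamiltonian simulation using discrete-clock constructions. PRX Quantum 5 (2024), 040316.

\bibitem{wso} M.~P.~Woods, R.~Silva, J.~Oppenheim: Autonomous quantum machines and finite-sized clocks. Ann. Henri Poincar\'e 20 (2019), 125--218.

\bibitem{zffm} Z.~Zimbor\'as, T.~Farrelly, S.~Farkas, L.~Masanes: Does causal dynamics imply local interactions? Quantum 6 (2022), 748. arXiv:2006.10707.

\end{thebibliography}
\end{document}
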